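\documentclass[12pt,a4paper,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\begin{document}

\title{Chiral fermions from a covariant coupling to the torsion in the modified teleparallel braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when geometry alone can localize a massless spin $1/2$ fermion on a flat, asymptotically anti-de Sitter thick brane. We allow any number of flavors and all covariant first-order couplings to torsion or curvature that conserve fermion number and keep the kinetic terms positive. Reflection-symmetric branes never carry a zero mode. Stable zero modes occur if and only if the two asymptotic curvature radii differ, and then a coupling linear in the torsion scalar suffices above a sharp threshold. We also find a torsion coupling for which the localized chiral fermion, with its full backreaction, solves the five-dimensional $f(T)$ equations exactly. The massive modes are analyzed as well.
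\end{abstract}

\maketitle

\section{Introduction}

A non-compact extra dimension is viable only if the observed fields are bound to a four-dimensional wall. Randall and Sundrum showed that a warped geometry binds the graviton \cite{rs}, and thick branes realize this idea with a smooth scalar kink \cite{DeWolfe,Gremm}. A free fermion is not bound. It is usually trapped by a Yukawa coupling to the kink \cite{Jackiw,Rubakov}, which in a warped bulk must exceed a critical strength \cite{Bajc}. This mechanism works on asymmetric branes \cite{Melfo} and on the branes of $f(T)$ teleparallel gravity \cite{Yang}.

It is natural to ask whether the geometry can replace the Yukawa coupling. Moreira, Silva and Almeida proposed an interaction $g(T)\overline\Psi\Psi$ with the torsion scalar, and obtained a left-handed zero mode on three families of symmetric $f(T)$ branes \cite{Moreira}. The proposal was recently extended to $f(T,T_G)$ gravity \cite{MoreiraTG}. However, $T$ is even across a symmetric brane, while the mass profile has to change sign. These works use square roots such as $\sqrt{-T}$, whose branch must be switched at the center of the brane. Earlier, Li, Zhang, Guo and Liu had dealt with the evenness of the curvature through the coupling $\overline\Psi\Gamma^M\partial_MF(R)\gamma^5\Psi$ \cite{Li}, following Ref.~\cite{LXCW}. In five dimensions $\gamma^5$ is one of the Dirac matrices, so this term selects a direction in the tangent space. Both constructions therefore need an input that the geometry does not supply.

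Backreaction raises a second difficulty. Freitas and collaborators found that Einstein's equations single out one mass profile, proportional to the derivative of the warp function, and wrote it as a coupling to the scalar fields \cite{Freitas}. More recently, it was argued that bulk Dirac fermions violate the local consistency conditions with or without Yukawa terms \cite{Alencar}.

Here we solve the localization problem for the whole class of covariant geometric couplings defined in section \ref{sec2}, which includes flavor mixing and derivative interactions. Let $1/k_\pm$ be the anti-de Sitter (AdS) radii on the two sides of the brane. There are exactly three possibilities:
\begin{enumerate}
\item[(i)] If the brane is reflection symmetric, no coupling gives a normalizable zero mode.
\item[(ii)] If it is not symmetric but $k_+=k_-$, zero modes can be obtained, but an arbitrarily small change of the coupling removes all of them.
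\item[(iii)] If $k_+\neq k_-$, stable chiral zero modes can be obtained. The coupling $g=m_0+\xi T$ produces one, for an open interval of $m_0$, if and only if $24|\xi|\,|k_+-k_-|>1$.
\end{enumerate}
For analytic branes in case (iii) we further construct a torsion coupling with which every analytic solution of the four-dimensional Einstein--Weyl equations lifts, locally along the brane, to an exact solution in five dimensions.

In section \ref{sec1} we set up the field equations and the brane solutions. Section \ref{sec2} contains the proofs of (i)--(iii), the exact solutions and the massive spectrum. We comment on the results in section \ref{finalremarks}.

\section{Dynamical Equations and Brane Solutions}
\label{sec1}

The teleparallel variable is an orthonormal frame $h_a=h_a{}^M\partial_M$, with coframe $h^a$ and $h=\sqrt{-g}$. Tangent indices $a,b,\ldots=0,\ldots,4$ are moved with $\eta_{ab}=\mathrm{diag}(-1,1,1,1,1)$, and barred Greek indices denote their first four values. We write $\partial_a=h_a{}^M\partial_M$ and, with $\nabla$ the Levi-Civita connection, define
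\begin{equation}
\omega_{cab}=h_{bN}\,h_c{}^M\nabla_Mh_a{}^N=-\omega_{cba},\qquad v_a=\nabla_Mh_a{}^M=\eta^{bc}\omega_{cab}.
\end{equation}
Up to signs and the order of indices, $\omega_{cab}$ is the contortion of the Weitzenb\"ock connection and $v_a$ is the vector torsion. The torsion scalar $T$, the boundary term $B$ and the Ricci scalar $R$ are \cite{Aldrovandi,Bahamonde}
\begin{equation}\label{TB}
T=\omega_{cab}\,\omega^{bac}-v_av^a,\qquad B=-2\nabla_M(v^ah_a{}^M),\qquad R=-T+B .
\end{equation}

The action is
\begin{equation}\label{action}
\mathcal S=-\frac14\int hf(T)\,d^5x-\int h\Big[\frac12\partial^M\phi\,\partial_M\phi+V(\phi)\Big]d^5x+\mathcal S_{1/2}.
\end{equation}
We shall need its field equations for a general frame. By Eq.~(\ref{TB}), the first term has the same variation as $\frac14\int h\,[f_TR-2v^a\partial_af_T-(f-Tf_T)]$, with the functions $f_T$ and $f-Tf_T$ held fixed. For $\delta h_a=\epsilon_a{}^bh_b$ we have $\delta h=-h\,\epsilon^a{}_a$ and
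\begin{align}
\delta\!\int hf_TR&=2\int h\,\epsilon^{ab}\big(G_{ab}+\eta_{ab}\Box-\nabla_a\nabla_b\big)f_T,\nonumber\\
\delta\!\int hv^a\partial_af_T&=\int h\,\epsilon^{ab}\big(-\partial_b\partial_a+\eta_{ab}\partial_c\partial^c+v_a\partial_b\big)f_T .
\end{align}
On scalars, $\partial_b\partial_a=\nabla_a\nabla_b+\omega_{bac}\partial^c$ and $\Box=\partial_c\partial^c+v_c\partial^c$. Writing the variation of the matter action as $-\int h\,\epsilon^{ab}\Theta_{ab}$, we arrive at
\begin{equation}\label{field}
f_TG_{ab}+\frac12\eta_{ab}(f-Tf_T)+\big(\omega_{bac}+\eta_{ab}v_c-\eta_{bc}v_a\big)\partial^cf_T=2\Theta_{ab}.
\end{equation}

A flat brane is described by
\begin{equation}\label{frame}
ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad h^{\bar\mu}=e^Adx^\mu,\quad h^4=dy .
\end{equation}
This frame involves no loss of generality. A teleparallel geometry is Poincar\'e invariant when each Poincar\'e transformation changes the coframe by a constant Lorentz matrix \cite{Hohmann}. The resulting homomorphism $\mathfrak{iso}(1,3)\to\mathfrak{so}(1,4)$ has a kernel, because the dimensions agree and only the second algebra is simple. Every non-zero ideal of $\mathfrak{iso}(1,3)$ contains the translations, so the coframe differs from (\ref{frame}) by a Lorentz matrix $L(y)$. Invariance then requires $L^{-1}L'$ to commute with $\mathfrak{so}(1,3)$, which forces $L$ to be constant.

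A prime denotes $d/dy$, and we set $H=A'$. The only independent non-zero components of the contortion are $\omega_{\bar\mu4\bar\nu}=H\eta_{\bar\mu\bar\nu}$, so
\begin{equation}\label{values}
v_4=4H,\qquad T=-12H^2,\qquad B=-8H'-32H^2,\qquad H'=\frac T3-\frac B8 .
\end{equation}
Without fermions, Eq.~(\ref{field}) reduces to the known system \cite{Yang}
\begin{equation}\label{background}
\phi'^2=-\frac32H'\,(f_T+2Tf_{TT}),\qquad V=\frac12\phi'^2-\frac14f+\frac12Tf_T .
\end{equation}
Where $\phi'\neq0$, these relations imply the scalar equation $\phi''+4H\phi'=dV/d\phi$.

Throughout the paper, a \emph{brane} means a smooth warp function with
\begin{equation}\label{regular}
H'<0,\qquad H\to\mp k_\pm\quad\text{as } y\to\pm\infty,\qquad k_\pm>0,
\end{equation}
where $H\pm k_\pm$ and all its derivatives decay exponentially. It is \emph{symmetric} if $A$ is even about some point.

\subsection{Scalar field solution}

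Our explicit example is the asymmetric version of Gremm's warp function, familiar from adding a constant to the superpotential \cite{Gremm,Bazeia},
\begin{equation}\label{warp}
A=-\kappa y-p\ln\cosh(\lambda y),\qquad k_\pm=p\lambda\pm\kappa,\qquad p,\lambda>0,\quad|\kappa|<p\lambda .
\end{equation}
The branes of Ref.~\cite{Moreira} have $\kappa=0$. For $f=T$, Eq.~(\ref{background}) gives, with $\phi_0=\sqrt{3p/2}$,
\begin{equation}
\phi=\phi_0\arctan\sinh(\lambda y),\qquad V=\frac34p\lambda^2\cos^2\frac{\phi}{\phi_0}-3\Big(\kappa+p\lambda\sin\frac{\phi}{\phi_0}\Big)^2 .
\end{equation}
More generally, take any brane and any smooth $f$ such that
\begin{equation}\label{healthy}
f_T>0,\qquad f_T+2Tf_{TT}>0\qquad\text{for } -12\max(k_+^2,k_-^2)\le T\le0 .
\end{equation}
The first relation in (\ref{background}) then defines a monotonic kink with finite limits, and the second defines $V$ as a function of $\phi$. Thus every brane solves the equations for a suitable potential.

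\subsection{Energy conditions}

The canonical scalar obeys the null energy condition. Under (\ref{healthy}), which we assume from now on, the inequality $H'<0$ holds for every kink with $\phi'\neq0$. Moreover,
\begin{equation}\label{Z}
Z=\int e^{2A}f_T\,dy
\end{equation}
is finite and positive, so the graviton zero mode is localized \cite{Guo}.

The three models of Ref.~\cite{Moreira} all have parameter ranges that satisfy (\ref{healthy}). For $f_1=T+k_0T^{n_1}$, with integer $n_1\ge2$, it is enough that $(-1)^{n_1-1}k_0\ge0$. For $f_2=n_2\sinh x$, with $x=T/n_2$, we have $f_T+2Tf_{TT}=\cosh x+2x\sinh x$, and there is no restriction. For $f_3=n_3\tanh x$, with $x=T/n_3$, we have $f_T+2Tf_{TT}=(1-4x\tanh x)\,\mathrm{sech}^2x$, and $|n_3|\ge24\max(k_+^2,k_-^2)$ is enough.

\section{Geometric Localization of Spin 1/2 Fermions}
\label{sec2}

Let $\Psi$ contain $N$ Dirac fields. Up to a total derivative, any real quadratic action that conserves fermion number and has at most one derivative of $\Psi$ is
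\begin{equation}\label{general}
\mathcal S_{1/2}=\int h\Big[\frac i2\big(\Psi^\dagger\mathcal K^a\partial_a\Psi-\partial_a\Psi^\dagger\,\mathcal K^a\Psi\big)-\Psi^\dagger\mathcal M\Psi\Big]d^5x,
\end{equation}
with Hermitian $4N\times4N$ matrices $\mathcal K^a$ and $\mathcal M$. We call the coupling \emph{geometric} if these matrices are smooth functions of $\omega_{cab}$ and finitely many of its frame derivatives, and if the Lagrangian is invariant under constant proper orthochronous Lorentz transformations of the frame and spinors. This is the rigid symmetry of the $f(T)$ action. We impose neither parity nor local Lorentz invariance. Since the Riemann tensor is a polynomial in $\omega$ and $\partial\omega$, curvature couplings in general relativity are included.

Let $\rho_i$ and $\sigma^i$ be Pauli matrices acting on four-dimensional chirality and on spin. The usual Dirac action has
\begin{equation}
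\mathcal K_{\rm D}^0=1,\qquad\mathcal K_{\rm D}^i=-\rho_3\sigma^i,\qquad\mathcal K_{\rm D}^4=\rho_2,\qquad\overline\Psi\Psi=\Psi^\dagger\rho_1\Psi .
\end{equation}
Its spin connection contributes to $\mathcal M$ only through $\omega_{[cab]}$, which vanishes for (\ref{frame}). By a \emph{scalar coupling} $g$ we mean this action with the additional term $-g\overline\Psi\Psi$.

On the brane the contortion and its derivatives are invariant under $SO(1,3)$. Hence $\Psi^\dagger\mathcal K^{\bar\mu}\Psi$ is a four-vector, which preserves chirality, while $\Psi^\dagger\mathcal K^4\Psi$ and $\Psi^\dagger\mathcal M\Psi$ are scalars, which reverse it. With $\sigma^\mu=(1,\sigma^i)$ and $\bar\sigma^\mu=(1,-\sigma^i)$, this gives
\begin{equation}
\mathcal K^{\bar\mu}=\begin{pmatrix}\bar\sigma^\mu K_L&0\\0&\sigma^\mu K_R\end{pmatrix},\qquad
\mathcal K^4=\begin{pmatrix}0&-iP^\dagger\\iP&0\end{pmatrix},\qquad
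\mathcal M=\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix},
\end{equation}
where the flavor matrices $K_{L,R}$, $P$ and $M$ are functions of $j=(H,H',H'',\ldots)$. Setting $\Psi=e^{-2A}(\psi_L,\psi_R)$, we obtain
\begin{align}
\mathcal S_{1/2}=\int\Big[&ie^{-A}\big(\psi_L^\dagger K_L\bar\sigma^\mu\partial_\mu\psi_L+\psi_R^\dagger K_R\sigma^\mu\partial_\mu\psi_R\big)\nonumber\\
&-\psi_R^\dagger Q\psi_L-\psi_L^\dagger Q^\dagger\psi_R\Big]d^4x\,dy,\qquad Q=P\partial_y+\frac12P'+M .
\end{align}
We always require that the coupling does not cancel or reverse a kinetic term, that is,
\begin{equation}\label{positive}
K_L>0,\qquad K_R>0,\qquad P+P^\dagger>0\qquad\text{for } -\infty\le y\le\infty .
\end{equation}
A scalar coupling has $K_{L,R}=P=1$ and $M=g$.

The remaining Lorentz transformations relate the two chiralities, as in the classical chirality problem of Kaluza--Klein theories \cite{Witten}. Consider the rotation by $\pi$ in the tangent plane $(3,4)$. It multiplies $H^{(n)}$ by $(-1)^{n+1}$, and so sends $j$ to $\bar j=(-H,H',-H'',\ldots)$. On spinors it acts, up to a phase, by $S=\rho_1\sigma^3$. Invariance means that $\mathcal K^0(\bar j)=S\mathcal K^0(j)S$, $\mathcal K^4(\bar j)=-S\mathcal K^4(j)S$ and $\mathcal M(\bar j)=S\mathcal M(j)S$, or
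\begin{equation}\label{rotation}
K_L(\bar j)=K_R(j),\qquad P(\bar j)=P(j)^\dagger,\qquad M(\bar j)=M(j)^\dagger .
\end{equation}

\subsection{Massless fermionic modes}

A left-handed zero mode is a non-zero profile $\varphi(y)\in\mathbb C^N$ with
\begin{equation}\label{norm}
Q\varphi=0,\qquad\int e^{-A}\varphi^\dagger K_L\varphi\,dy<\infty .
\end{equation}
Right-handed modes are defined with $Q^\dagger$ and $K_R$. We denote the numbers of independent modes by $N_L$ and $N_R$. Localization is \emph{stable} if it survives every change of the geometric coupling that is uniformly small enough on the brane.

We begin by counting the stable modes. Let $C_\pm$ be the limits of $P^{-1}M$ at $y=\pm\infty$. Let $n_\pm^>$ count their eigenvalues with real part above $k_\pm/2$, and $n_\pm^<$ those with real part below $-k_\pm/2$. Define
\begin{equation}\label{index}
I_L=n_+^>+n_-^<-N,\qquad I_R=n_+^<+n_-^>-N .
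\end{equation}
We call the coupling critical if an eigenvalue of $C_\pm$ has real part $s$ with $|s|=k_\pm/2$.

Criticality is removed by an arbitrarily small bare mass $\varepsilon$, which replaces $C=C_\pm$ by $C+\varepsilon P^{-1}$. Indeed, an eigenvalue with real part $s$ makes $\det[(C-s)\otimes1+1\otimes(C^*-s)]$ vanish. After the replacement this determinant is a polynomial in $\varepsilon$, with leading coefficient $\det[P^{-1}\otimes1+1\otimes(P^*)^{-1}]$. By (\ref{positive}) the eigenvalues of $P^{-1}$ have positive real parts, so this coefficient is not zero and only finitely many $\varepsilon$ are critical.

For non-critical couplings we use the following standard result \cite{Palmer,Robbin}. Suppose that a continuous $N\times N$ matrix $E(y)$ has limits $E_\pm$ with no eigenvalue on the imaginary axis. Then $\partial_y+E:W^{1,2}(\mathbb R)\to L^2(\mathbb R)$ is Fredholm, and its index is the number of eigenvalues of $E_+$ with positive real part minus the same number for $E_-$.

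Put $\varphi=e^{A/2}u$. The modes (\ref{norm}) form the kernel of $D=e^{-A/2}Qe^{A/2}$, and $P^{-1}D=\partial_y+E$ with $E_\pm=C_\pm\mp k_\pm/2$. Therefore $D$ has index $I_L$. The same calculation for $Q^\dagger$ gives $I_R$, since $(P^\dagger)^{-1}M^\dagger$ and $P^{-1}M$ have complex conjugate spectra. It follows that
\begin{equation}\label{count}
N_L\ge\max(0,I_L),\qquad N_R\ge\max(0,I_R),
\end{equation}
and the right-hand sides do not change under small perturbations.

We now show that any excess in (\ref{count}) can be removed without leaving the geometric class. If $N_L>\max(0,I_L)$, there are non-zero $u\in\ker D$ and $w\in\ker D^\dagger$. They solve first-order linear equations, so neither vanishes anywhere. Choose $y_1$ with $H(y_1)>0$, and a narrow bump function $\beta\ge0$ centered on $H(y_1)$. For a constant matrix $W=X+iY$, with $X$ and $Y$ Hermitian, consider
\begin{equation}
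\delta M=\beta(H)\,W+\beta(-H)\,W^\dagger .
\end{equation}
This perturbation is geometric, because it comes from
\begin{equation}\label{perturbation}
\delta\mathcal M=\beta_1(T)\,\rho_1X+\beta_2(T)\,v_a\mathcal K^a_{\rm D}\,Y,
\end{equation}
with the smooth functions $\beta_1(-12H^2)=\beta(|H|)$ and $\beta_2(-12H^2)=\beta(|H|)/(4|H|)$.

The number $\int w^\dagger\delta M\,u\,dy$ is the sum of a term linear in $W$ and a term antilinear in $W$. Since $H$ is monotonic, the linear term is non-zero for $W=w(y_1)u(y_1)^\dagger$ and a sufficiently narrow bump. The sum is then non-zero for $W$ or for $iW$, and we make that choice. Decompose the domain and target of $D$ along $\ker D$ and $\ker D^\dagger$, and eliminate the invertible block. This identifies $\ker(D+\varepsilon\,\delta M)$ with the kernel of the finite matrix
\begin{equation}
\varepsilon\int w_r^\dagger\,\delta M\,u_s\,dy+O(\varepsilon^2),
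\end{equation}
where $u_s$ and $w_r$ are bases of the two kernels. For small $\varepsilon\neq0$ this matrix is non-zero, so $N_L$ decreases. Finitely many such steps remove the excess. We then treat $N_R$ in the same way, using perturbations too small to increase $N_L$ again.

Thus \emph{every geometric coupling is arbitrarily close to a non-critical one for which both relations in (\ref{count}) are equalities}. We can now discuss the three kinds of brane.

\subsubsection{Symmetric branes}

Take $A$ even, so that $j(-y)=\bar j(y)$. Let $\varphi$ be any non-zero solution of $Q\varphi=0$. By Eq.~(\ref{rotation}), $\chi(y)=\varphi(-y)$ solves $Q^\dagger\chi=0$, that is, $P^\dagger\chi'+\frac12P'^\dagger\chi=M^\dagger\chi$. Hence
\begin{equation}
(\chi^\dagger P\varphi)'=\Big(P^\dagger\chi'+\frac12P'^\dagger\chi\Big)^\dagger\varphi+\chi^\dagger\Big(P\varphi'+\frac12P'\varphi\Big)=\chi^\dagger M\varphi-\chi^\dagger M\varphi=0 .
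\end{equation}
The matrix $P(0)$ is Hermitian by (\ref{rotation}) and positive by (\ref{positive}). The conserved quantity is therefore
\begin{equation}
J=\varphi(-y)^\dagger P(y)\varphi(y)=\varphi(0)^\dagger P(0)\varphi(0)>0 .
\end{equation}
Let $n=\varphi^\dagger K_L\varphi$ and $c=\sup_y\|K_R^{-1/2}PK_L^{-1/2}\|$, which is finite by (\ref{positive}). Since $K_R(y)=K_L(-y)$, the Cauchy--Schwarz inequality gives
\begin{equation}
J\le c\sqrt{n(y)\,n(-y)}\le\frac c2\,[n(y)+n(-y)] .
\end{equation}
Multiplying by $e^{-A}$ and integrating, we find
\begin{equation}\label{nogo}
\int_{-\ell}^{\ell}e^{-A}\varphi^\dagger K_L\varphi\,dy\ge\frac{2J}{c}\int_0^\ell e^{-A}dy\longrightarrow\infty\qquad(\ell\to\infty).
\end{equation}
Right-handed solutions are the reflections of left-handed ones and have the same norm. We conclude that \emph{on a symmetric brane $N_L=N_R=0$ for every geometric coupling}. This proves (i). It excludes vector-like pairs and fine-tuned modes, which a symmetry between the chiralities would still allow.

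The argument only needs $M$ to be continuous, so it also covers fixed branches of the square roots in Refs.~\cite{Moreira,MoreiraTG}. The zero modes reported there require the branch to change, as in $\mathrm{sgn}(y)\sqrt{-T}=-\frac{\sqrt3}{2}v_4$. This quantity is one component of a vector, and by (\ref{rotation}) no geometric scalar agrees with it on a symmetric brane.

\subsubsection{Asymmetric branes with $k_+=k_-$}

Now $j(-\infty)=\bar j(+\infty)$. By Eq.~(\ref{rotation}), $C_-$ and $C_+$ have complex conjugate spectra, and therefore
\begin{equation}
I_L=I_R=n_+^>+n_+^<-N\le0 .
\end{equation}
Our counting shows that \emph{an arbitrarily small geometric perturbation removes all zero modes}.

Tuned zero modes do exist on every such brane. Write $H'=-\Phi(H)$ and place the origin where $H=0$. If $\Phi$ were even, $H(y)$ and $-H(-y)$ would solve the same initial value problem, and the brane would be symmetric. So there is a point $y_1$ where $\Phi(H)\neq\Phi(-H)$. By Eq.~(\ref{values}), no other point of $[-\infty,\infty]$ has the same pair $(T,B)$, and $T'(y_1)\neq0$. Any smooth function of $y$ supported close enough to $y_1$ is then the restriction of a smooth function of $(T,B)$.

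Choose two such functions $\theta$ and $\zeta$, with $\int\theta\,dy=\pi/2$ and $\zeta=1$ on an interval containing the support of $\theta$. For $N=2$ and flavor Pauli matrices $\tau_i$, set
\begin{equation}
K_{L,R}=P=1,\qquad M=m_0(1-\zeta)\,\tau_3+i\theta\,\tau_2,\qquad m_0>k_+/2 .
\end{equation}
This is geometric, since it has the form (\ref{perturbation}) with coefficients depending on $(T,B)$. The solution proportional to $e^{m_0y}(0,1)$ on the far left is rotated through $\pi/2$ near $y_1$. It becomes proportional to $e^{-m_0y}(1,0)$ on the far right, so it is normalizable. This proves (ii).

\subsubsection{Branes with $k_+\neq k_-$}

In this case $T$ distinguishes the two vacua. Take $N=1$ and a scalar coupling $g(T)$, for which $\varphi_{L0,R0}\propto\exp(\mp\int g\,dy)$. Because the limits in (\ref{regular}) are approached exponentially, the left-handed mode is normalizable if and only if
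\begin{equation}\label{criterion}
g(-12k_+^2)>\frac{k_+}{2},\qquad g(-12k_-^2)<-\frac{k_-}{2}.
\end{equation}
These are the usual thresholds for an asymptotic mass \cite{Bajc,Melfo}, and a single-valued function of $T$ can now meet both. When they hold, $I_L=N_L=1$ and $N_R=0$, so the mode is chiral and stable.

For the linear coupling $g=m_0+\xi T$, Eq.~(\ref{criterion}) reads
\begin{equation}\label{window}
12\xi k_+^2+\frac{k_+}{2}<m_0<12\xi k_-^2-\frac{k_-}{2}.
\end{equation}
This interval is non-empty exactly when
\begin{equation}\label{threshold}
24\,\xi\,(k_--k_+)>1 .
\end{equation}
Reversing the sign of $g$ exchanges the chiralities, and (iii) follows. No nonlinear function has a lower threshold: by the mean value theorem, Eq.~(\ref{criterion}) requires $24|g_T|\,|k_+-k_-|>1$ somewhere between the two vacuum values of $T$.

For the brane (\ref{warp}) the mode is elementary, and it is the same for every $f(T)$,
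\begin{equation}
\varphi_{L0}\propto(\cosh\lambda y)^{24\xi\kappa p}\exp\Big\{\big[12\xi(\kappa^2+p^2\lambda^2)-m_0\big]y-12\xi p^2\lambda\tanh\lambda y\Big\}.
\end{equation}
For instance, $p=1$, $\kappa=-\lambda/2$ and $\xi=1/(12\lambda)$ give the interval $\lambda/2<m_0<3\lambda/2$. At $m_0=5\lambda/4$ we get $\varphi_{L0}\propto\mathrm{sech}(\lambda y)\,e^{-\tanh\lambda y}$.

If other torsion scalars are allowed, even $H$ itself becomes a geometric scalar. The brane (\ref{warp}) satisfies $pH'=H^2+2\kappa H-k_+k_-$. For $\kappa\neq0$, Eq.~(\ref{values}) turns this identity into $H=\mathcal H$, with
\begin{equation}\label{calH}
\mathcal H=\frac{1}{2\kappa}\Big(k_+k_-+\frac{4p+1}{12}\,T-\frac p8\,B\Big).
\end{equation}
So the sign-changing root of $-T$ needed in Ref.~\cite{Moreira} is replaced here by the polynomial $-\sqrt{12}\,\mathcal H$.

In fact, \emph{a smooth geometric scalar $\mathcal H$ equal to $H$ exists on every real-analytic brane with $k_+\neq k_-$}. To see this, introduce the scalars and vectors
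\begin{equation}\label{invariants}
s_r=(\partial_a\partial^a)^r\Big(\frac T3-\frac B8\Big),\qquad q^0_a=\frac{v_a}{4},\qquad q_a^{r+1}=\partial_as_r .
\end{equation}
On the brane $s_r=H^{(2r+1)}$, and the only non-zero component of $q^r$ is $q_4^r=H^{(2r)}$. Keeping $r\le n$, the scalars $s_r$ and $q^r\!\cdot q^{r'}$ determine the truncated sequence $j_n$ up to $j_n\to\bar j_n$.

The sets of pairs with $j_n(y_1)=\bar j_n(y_2)$ form a decreasing sequence of closed subsets of $[-\infty,\infty]^2$. Suppose that a pair belongs to all of them. As $H'$ vanishes only at infinity, its two points are both finite or both infinite. In the first case, analyticity gives $H(y_1+t)=-H(y_2-t)$ for all $t$, so $k_+=k_-$. In the second case, $H(y_1)=-H(y_2)$ gives the same contradiction. By compactness one of the sets is empty, and we fix that $n$.

At each $y_0\in[-\infty,\infty]$ some $q_4^r$ is then non-zero, say with sign $\varsigma$. By compactness again, every point whose scalars are close to those of $y_0$ has $j_n$ close to $j_n(y_0)$. At all such points
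\begin{equation}
H=\varsigma\,\frac{q^0\cdot q^r}{\sqrt{q^r\cdot q^r}} .
\end{equation}
A partition of unity in the space of the scalars joins these expressions into the required function $\mathcal H$.

\subsection{Backreaction of the massless mode}

Consider an analytic brane with $k_+\neq k_-$ and the scalar coupling
\begin{equation}\label{gstar}
g_*=-\mathcal H\Big[\frac32-\Big(4T-\frac32B\Big)\frac{f_{TT}}{f_T}\Big].
\end{equation}
For $f=T$ and the brane (\ref{warp}), it is linear in $T$ and $B$. By Eq.~(\ref{values}), its value on the brane is $-\frac32A'-\frac12(\ln f_T)'$. The normalized zero mode is thus
\begin{equation}\label{phistar}
\varphi_*=Z^{-1/2}e^{3A/2}\sqrt{f_T}.
\end{equation}
It is stable, since $g_*\to\pm\frac32k_\pm$. For $f=T$ this is the profile found in Ref.~\cite{Freitas}, now produced by the torsion.

Let a four-dimensional coframe $\hat h^{\bar\mu}(x)$ and a classical left-handed spinor $\psi(x)$ solve the Einstein--Weyl equations
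\begin{equation}\label{EW}
\hat G_{\bar\mu\bar\nu}=\frac2Z\,\hat\Theta_{\bar\mu\bar\nu}[\psi],\qquad\bar\sigma^{\bar\mu}\hat\nabla_{\bar\mu}\psi=0,
\end{equation}
and suppose that the frame has no vector torsion, $\hat v_{\bar\mu}=0$. We claim that
\begin{equation}\label{lift}
h^{\bar\mu}=e^{A}\hat h^{\bar\mu}(x),\qquad h^4=dy,\qquad\phi=\phi(y),\qquad\Psi=e^{-2A}\varphi_*(y)\begin{pmatrix}\psi(x)\\0\end{pmatrix}
\end{equation}
\emph{solves all the field equations of the action (\ref{action}) exactly}, with $A$ and $\phi$ unchanged.

First we evaluate the geometry. The contortion has components $\omega_{\bar\rho\bar\mu\bar\nu}=e^{-A}\hat\omega_{\bar\rho\bar\mu\bar\nu}$, $\omega_{\bar\mu4\bar\nu}=H\eta_{\bar\mu\bar\nu}$ and $\omega_{4ab}=0$. Hence $v_{\bar\mu}=0$ and $v_4=4H$, and $B$ keeps its background value. The Weyl stress tensor is traceless, so $\hat R=0$. Then $R$ and $T=B-R$ also keep their background values. The same holds for all the quantities (\ref{invariants}), and so for $g_*$. The scalar field equation is unchanged.

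Next we turn to the fermion. With $dz=e^{-A}dy$, the metric is $e^{2A}(d\hat s^2+dz^2)$. The Dirac kinetic action is Weyl invariant, so $\widetilde\Psi=e^{2A}\Psi$ must satisfy the Dirac equation of the product metric with mass $e^Ag_*$. That equation splits into the Weyl equation in (\ref{EW}) and $\varphi_*'+g_*\varphi_*=0$, both of which hold.

The frame variation of $\int h\,g_*\overline\Psi\Psi$ vanishes, because $\overline\Psi\Psi$ is identically zero for a chiral spinor. What remains is the usual Dirac stress tensor. It is symmetric on shell, and its frame components are $e^{-5A}$ times those of $\widetilde\Psi$ in the product metric. There, all bilinears containing $\mathcal K^4_{\rm D}$ vanish by chirality. The combination $\widetilde\Psi^\dagger\mathcal K_{\rm D}^{\bar\mu}\partial_z\widetilde\Psi-\mathrm{c.c.}$ vanishes because $\varphi_*$ is real. Therefore
\begin{equation}\label{stress}
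\Theta^\Psi_{\bar\mu\bar\nu}=e^{-5A}\varphi_*^2\,\hat\Theta_{\bar\mu\bar\nu},\qquad\Theta^\Psi_{\bar\mu4}=\Theta^\Psi_{4\bar\mu}=\Theta^\Psi_{44}=0 .
\end{equation}

Finally, we subtract the background equations from Eq.~(\ref{field}). The $(4\bar\mu)$ component vanishes identically, and the $(\bar\mu\bar\nu)$, $(\bar\mu4)$ and $(44)$ components become
\begin{equation}
e^{-2A}f_T\,\hat G_{\bar\mu\bar\nu}=2e^{-5A}\varphi_*^2\,\hat\Theta_{\bar\mu\bar\nu},\qquad\hat v_{\bar\mu}\,(f_T)'=0,\qquad f_T\hat R=0 .
\end{equation}
All three hold by (\ref{phistar}), (\ref{EW}) and the choice of frame, which proves the claim. The five-dimensional obstruction of Ref.~\cite{Alencar} is the mixed stress component, proportional to $\overline\psi\gamma_5\hat\nabla_\mu\psi-\hat\nabla_\mu\overline\psi\gamma_5\psi$. It vanishes for a chiral mode, so it does not exclude these solutions.

It remains to examine the condition $\hat v_{\bar\mu}=0$. Divergence-free orthonormal frames were studied by D'Atri and Nickerson \cite{DAtri}, and frames with $T=0$ are a known way to carry solutions of general relativity over to $f(T)$ gravity \cite{Ferraro}. We need the following fact: \emph{every analytic Lorentzian four-metric with $\hat R=0$ has, near each point, a frame with $\hat v_{\bar\mu}=0$}. In its proof we drop hats and bars.

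Take an analytic orthonormal frame $e_\mu$, and coordinates $(t,x^i)$ with $e_\mu=\partial/\partial x^\mu$ at the origin. We look for $h_\mu=(\exp\Lambda)_\mu{}^\nu e_\nu$, with $\Lambda_{\mu\nu}$ antisymmetric and zero at the origin. At that point $\omega_{\rho\mu\nu}$ equals its value for $e_\mu$ plus $\partial_\rho\Lambda_{\mu\nu}$. We choose these first derivatives so that $\omega_{120}=-\omega_{102}=1$ and all other components vanish there. Then $v_\mu=T=0$ at the origin, and also
\begin{equation}
\frac{\partial v_i}{\partial(\partial_t\Lambda_{j0})}=-\delta_{ij},\qquad\frac{\partial v_i}{\partial(\partial_t\Lambda_{12})}=0,\qquad\frac{\partial T}{\partial(\partial_t\Lambda_{12})}=2(\omega_{120}-\omega_{210})=2 .
\end{equation}
Fix $\Lambda_{13}$ and $\Lambda_{23}$ to be the linear functions with the chosen derivatives. By the implicit function theorem, the system
\begin{equation}\label{CK}
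v_1=v_2=v_3=0,\qquad T=0
\end{equation}
can be solved analytically for the time derivatives of the other four components of $\Lambda$.

On $t=0$ we take $\Lambda_{10}$, $\Lambda_{20}$ and $\Lambda_{12}$ linear as well. We determine $\Lambda_{30}$ there from $v_0=0$, after eliminating time derivatives with (\ref{CK}). At the origin $v_0=\sum_j\omega_{j0j}$ contains no time derivative, and its coefficient of $\partial\Lambda_{30}/\partial x^3$ is $-1$. So the Cauchy--Kovalevskaya theorem in the variable $x^3$, with linear data on $t=x^3=0$, provides $\Lambda_{30}$. A second application of that theorem, in the variable $t$, solves (\ref{CK}) with these initial values. For the resulting frame $B=T+R=0$, which by Eq.~(\ref{TB}) means $\nabla_\mu(v^0h_0{}^\mu)=0$. This is a homogeneous linear equation for $v_0$ along the integral curves of $h_0$, with zero initial data. Hence $v_0=0$, as required.

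Equations (\ref{EW}) are locally Lorentz invariant, so we may always pass to this frame. Consequently, \emph{every analytic solution of the Einstein--Weyl equations lifts to an exact solution (\ref{lift}), locally in $x$ and for all $y$}.

Plane waves give global examples. Take
\begin{equation}
d\hat s^2=-2dx^+dx^-+\mathcal W\,(dx^+)^2+(dx^1)^2+(dx^2)^2,\qquad\partial_-\mathcal W=0 .
\end{equation}
The vectors $\partial_++\frac12\mathcal W\partial_-$, $\partial_-$, $\partial_1$ and $\partial_2$ form a divergence-free null frame. Any $\psi(x^+)$ with $\bar\sigma^+\psi=0$ solves the Weyl equation, and its only stress component is $\hat\Theta_{++}(x^+)$. Since $\hat G_{++}=-\frac12(\partial_1^2+\partial_2^2)\mathcal W$, Eq.~(\ref{EW}) is solved by $\mathcal W=-Z^{-1}\hat\Theta_{++}[(x^1)^2+(x^2)^2]$.

\subsection{Massive fermionic modes}

For one flavor with a geometric scalar coupling $g$, a mode of mass $m\neq0$ obeys
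\begin{equation}
(\partial_z+U)\varphi_L=m\varphi_R,\qquad(-\partial_z+U)\varphi_R=m\varphi_L,\qquad U=e^Ag .
\end{equation}
These give Schr\"odinger equations with potentials $V_{L,R}=U^2\mp\partial_zU$. We may take the solutions real. Direct differentiation shows that
\begin{equation}
\mathcal E=\varphi_L^2+\varphi_R^2-\frac{2U}{m}\varphi_L\varphi_R\qquad\text{satisfies}\qquad\partial_z\mathcal E=-\frac{2\,\partial_zU}{m}\varphi_L\varphi_R .
\end{equation}
By (\ref{regular}), $U\to0$ at infinity and $\partial_zU$ is integrable. Once $|U|<|m|/2$, a non-zero solution has $\mathcal E>0$ and $|\partial_z\ln\mathcal E|\le2|\partial_zU|/|m|$. So $\varphi_L^2+\varphi_R^2$ tends to a positive constant at each end, and no massive mode is normalizable. Under (\ref{criterion}), the chiral zero mode is the only bound state.

For the coupling $g_*$ we have $U=-\partial_z\ln\varphi_*$, and therefore
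\begin{equation}
V_L=\frac{\partial_z^2\big(e^{3A/2}\sqrt{f_T}\big)}{e^{3A/2}\sqrt{f_T}} .
\end{equation}
This is the potential of the tensor perturbations of the $f(T)$ brane \cite{Guo}. The left-handed fermion and the graviton thus have the same mass spectrum and the same scattering amplitudes across the brane. Any resonance of one is a resonance of the other, with equal mass and width.

\section{Final remarks}
\label{finalremarks}

We have found when a purely geometric alternative to the Yukawa coupling exists on a flat thick brane between two AdS vacua. On a symmetric brane, Eq.~(\ref{nogo}) rules out every zero mode, regardless of the number of flavors and of the torsion or curvature tensors used. An asymmetric core with equal radii allows only tuned modes. With unequal radii, a bare mass and the operator $T\overline\Psi\Psi$ bind exactly one chiral fermion throughout the interval (\ref{window}). This classification does not use the gravitational field equations, so it applies to any theory with backgrounds of the form (\ref{frame}) and (\ref{regular}).

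The mechanism also survives backreaction. With the coupling (\ref{gstar}), the bound fermion sources four-dimensional Einstein gravity exactly, with $8\pi G_4=2/Z$, for every $f(T)$ that obeys (\ref{healthy}). Unlike the linear coupling, $g_*$ has to be matched to the background. A small mismatch preserves the zero mode, although the product form (\ref{lift}) is then no longer exact in general.

Our analysis is classical, and stability here refers to changes of the fermion coupling. We have not studied the dynamical stability of the solutions (\ref{lift}). Curved branes, higher codimension and actions with more than one derivative of the fermion also lie outside the classification.

\end{document}
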